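\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\FU}{Fr\'echet--Urysohn}

\begin{document}

\title{The Fr\'echet--Urysohn property and dense subspaces of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every infinite compact group of weight $\tau$ has a dense subspace homeomorphic to $\ZZ^\tau$, and hence a dense \FU{} subspace. This answers a question of Leiderman, Reznichenko and Sipacheva. Dense \FU{} subspaces also exist in all \v Cech-complete groups and in all Dugundji compacta. We answer a second question of the same authors with an $\omega$-bounded $\varkappa$-\FU{} group that has no dense subspace of countable tightness. Finally, we exhibit a compact group with no dense \emph{subgroup} of countable tightness.
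\end{abstract}

\maketitle

\section{Introduction and basic facts}

Let $G$ be a compact group. Unless $G$ is metrizable, its tightness is uncountable (see \cite[Chapter 4]{AT}), so sequences do not describe its topology. They may still describe the topology of a dense subspace. Leiderman, Reznichenko and Sipacheva ask in \cite[Section 6, Question 2]{LRS} whether every compact group has a dense \FU{} subspace, or at least a dense subspace that is sequential or countably tight. We believe that this question goes back to the problem lists of \cite{AT}. They also ask, more generally, whether every $\varkappa$-\FU{} group has a dense \FU{} subspace \cite[Section 6, Question 1]{LRS}.

Two cases are classical. A compact group of weight at most $\cc$ is separable, so it has a dense subspace of countable tightness. A Valdivia compact group, that is, one that embeds as a space into a power of $\RR$ so that its points of countable support are dense, has a dense \FU{} subspace by a theorem of Noble \cite{Noble}. However, Kubi\'s and Uspenskij \cite{KU} found a compact connected abelian group that is not Valdivia, and Chigogidze \cite{Chi} proved that a Valdivia compact group must be homeomorphic to a product of metrizable compacta.

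We prove that the answer is positive for all compact groups. In fact, every infinite compact group of weight $\tau$ is a compactification of the space $\ZZ^\tau$. We then obtain dense \FU{} subspaces in all \v Cech-complete groups and in all Dugundji compacta, which include the coset spaces of compact groups. For $\varkappa$-\FU{} groups the answer is negative, even if the group is $\omega$-bounded and only countable tightness is requested. We also show that, for compact groups, ``subspace'' cannot be improved to ``subgroup''. All these results are theorems of ZFC.

The proof of Theorem \ref{counter} is in the spirit of the method by which Ferrer, Hern\'andez, Sep\'ulveda and Trigos-Arrieta \cite{FHST} proved that a totally bounded abelian group with a Baire dual has no infinite compact subsets. They extract large independent sets, prescribe the values of a character on them, and arrive at a character that has to be continuous and cannot be. We use the freedom given by independent sets in two ways. When the values on a maximal independent set depend continuously on a parameter, we get a cross section, and this leads to the positive answer. When the values are chosen in all possible ways, we get more characters than there are continuous functions, and this leads to the negative one. In the second argument it is countable tightness, rather than the Baire property, that supplies the continuity.

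All spaces are Tychonoff, and groups need not be abelian. We write $\TT=\RR/\ZZ$, and we give $\ZZ$, $\omega$ and the two-element field $\ZZ_2$ the discrete topology. The weight of $X$ is $w(X)$. For a compact or discrete abelian group $A$, its Pontryagin dual is $\widehat A$, and $N^\perp\subseteq\widehat A$ is the annihilator of $N\subseteq A$. A \emph{profinite} group is a compact totally disconnected group. Continuous homomorphic images of profinite groups are profinite. If $\pi\colon X\to Y$ is continuous and $B\subseteq Y$, a \emph{section of $\pi$ over $B$} is a continuous map $s\colon B\to X$ with $\pi(s(b))=b$ for all $b\in B$.

A space $X$ is \emph{\FU} if each point in the closure of a set $M\subseteq X$ is the limit of a sequence in $M$. It is \emph{$\varkappa$-\FU} if this holds for all open sets $M$. The \emph{tightness} $t(X)$ is the least infinite cardinal $\lambda$ such that each point in the closure of a set $M$ lies in the closure of a subset of $M$ of size at most $\lambda$. \FU{} spaces are sequential, and sequential spaces have countable tightness. A topological group is \emph{$\omega$-bounded} if its countable subsets have compact closures. A \emph{$\Sigma$-product} is the subspace of a product formed by the points that differ from a fixed point in at most countably many coordinates.

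\begin{fact}\label{facts}
\begin{enumerate}
\item A $\Sigma$-product of first countable spaces is \FU{} \cite{Noble}.
\item An infinite profinite group is homeomorphic to $\{0,1\}^\lambda$ for some infinite $\lambda$ \cite[(9.15)]{HR}.
\item For every compact connected group $G$ there are a compact connected abelian group $A$, a family $\{S_j:j\in J\}$ of compact connected simple Lie groups with finite centres, and a continuous surjective homomorphism $A\times\prod_{j}S_j\to G$ whose kernel is central and totally disconnected \cite[Theorem 9.24]{HM}.
\item If a compact Lie group acts freely and continuously on a Tychonoff space, then the orbit map has a section over some neighbourhood of each point of the orbit space \cite{Gleason}.
\end{enumerate}
\end{fact}

Section 2 builds the sections we need and ends with the main theorem. Section 3 derives the positive answer and its extensions. Section 4 contains the counterexamples and two problems that we leave open.

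\section{Independent sets and sections}

\begin{defn}
A subset $E$ of a torsion-free abelian group is \emph{independent} if a relation $m_1e_1+\dots+m_ne_n=0$, with distinct $e_i\in E$ and with $m_i\in\ZZ$, holds only when all $m_i$ vanish.
\end{defn}

The first lemma resembles the interpolation on independent sets used in \cite[Section 2]{FHST}, but with parameters. The map $s$ in its proof is the exponential function of $A$ written in coordinates; compare the resolution theorem in \cite[Chapter 8]{HM}.

\begin{lem}\label{abelian}
Let $A$ be a compact connected abelian group and let $N$ be a profinite subgroup of $A$. Then there are a set $E$ and a continuous surjective homomorphism $\rho\colon A\to\TT^E$ such that $\ker\rho$ is profinite and contains $N$, and $\rho$ has a section over $(\TT\setminus\{1/2\})^E$.
\end{lem}

\begin{proof}
The group $\widehat A$ is torsion-free because $A$ is connected, and $\widehat A/N^\perp\cong\widehat N$ is a torsion group because $N$ is profinite. Let $E$ be a maximal independent subset of $N^\perp$. By maximality $N^\perp/\langle E\rangle$ is a torsion group, and therefore so is $\widehat A/\langle E\rangle$. Put $\rho(a)=(e(a))_{e\in E}$. The kernel of $\rho$ contains $N$. Its dual is $\widehat A/\langle E\rangle$, so it is profinite.

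Given $\chi\in\widehat A$, write $n\chi=\sum_{e\in E}m_ee$, where $n\geq1$ and only finitely many of the integers $m_e$ are nonzero. Since $E$ is independent, the rational numbers $r_e(\chi)=m_e/n$ depend only on $\chi$, and they are additive in $\chi$. Hence, by Pontryagin duality, for each $t\in\RR^E$ there is a unique $s(t)\in A$ with
\[
\chi(s(t))=\sum_{e\in E}r_e(\chi)\,t_e+\ZZ\qquad\text{for all }\chi\in\widehat A.
\]
Each of these sums is finite, and the characters determine the topology of $A$. So $s\colon\RR^E\to A$ is continuous. Taking $\chi\in E$, we get $\rho(s(t))=(t_e+\ZZ)_{e\in E}$. Thus $\rho$ is onto. Reduction modulo $\ZZ$ is a homeomorphism of $(-1/2,1/2)^E$ onto $(\TT\setminus\{1/2\})^E$, and its inverse followed by $s$ is the required section.
\end{proof}

\begin{lem}\label{product}
Let $K$ be a closed subgroup of a topological group $G$. If the quotient map $\pi\colon G\to G/K$ onto the left coset space has a section over a dense set $B$, then $\pi^{-1}[B]$ is dense in $G$ and homeomorphic to $B\times K$.
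\end{lem}

\begin{proof}
The set $\pi^{-1}[B]$ is dense because $\pi$ is open. If $s$ is the section, then $(b,k)\mapsto s(b)k$ and $g\mapsto(\pi(g),s(\pi(g))^{-1}g)$ are continuous and mutually inverse.
\end{proof}

The next lemma and its proof go back to Mostert \cite{Mostert}. We give the argument in the generality that we need.

\begin{lem}\label{section}
Let $K$ be a compact subgroup of a topological group $G$. Let $B$ be a nonempty subspace of $G/K$ such that every open cover of $B$ has a disjoint open refinement. Then $\pi\colon G\to G/K$ has a section over $B$.
\end{lem}

\begin{proof}
Consider the closed subsets $Y$ of $\pi^{-1}[B]$ for which there is a closed subgroup $N$ of $K$ such that $Y\cap\pi^{-1}(b)$ is a left coset of $N$ for every $b\in B$. One such set is $\pi^{-1}[B]$. Since the fibres of $\pi$ are compact, the intersection of a chain of such sets is again one. By Zorn's lemma there is a minimal such set $Y$, with subgroup $N$. As $K$ is compact, $\pi$ is a closed map, and hence so is its restriction $Y\to B$.

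Suppose that $N$ is nontrivial. By the Peter--Weyl theorem, $N$ has a proper closed normal subgroup $N'$ such that $N/N'$ is a Lie group. Let $Y/N'$ be the image of $Y$ in the Tychonoff space $G/N'$. The group $N/N'$ acts freely and continuously on $Y/N'$ by right multiplication. The natural map $p\colon Y/N'\to B$ is a closed continuous surjection whose fibres are the orbits, so $B$ is the orbit space. By Fact \ref{facts}(4), $p$ has sections over the members of an open cover of $B$. Passing to a disjoint open refinement, we combine them into a section $\sigma$ over $B$.

The set $\sigma[B]=\{y:\sigma(p(y))=y\}$ is closed in $Y/N'$. Its preimage in $Y$ is closed and meets each fibre of $\pi$ over $B$ in a coset of $N'$. This contradicts the minimality of $Y$. So $N$ is trivial, $Y\to B$ is a closed continuous bijection, and its inverse is a section.
\end{proof}

We also need the following well-known consequence of the Baire category theorem.

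\begin{lem}\label{polish}
A nonempty Polish space $P$ without isolated points has a dense subspace homeomorphic to $\ZZ^\omega$.
\end{lem}

\begin{proof}
Remove from $P$ a countable dense set and the boundaries of the members of a countable base. What remains is a dense zero-dimensional $G_\delta$-set $P'$. If a compact subset of $P'$ contained $U\cap P'$ for a nonempty open $U\subseteq P$, it would contain $U$, and with it a removed point. So compact subsets of $P'$ have empty interior in $P'$. The Alexandrov--Urysohn theorem \cite[Theorem 7.7]{Kechris} says that these properties characterize $\ZZ^\omega$ among nonempty Polish spaces.
\end{proof}

We are ready for the main theorem. Its proof places a connected group between two products, a device that Grekas and Mercourakis \cite{GM} used to study Haar measure.

\begin{thm}\label{main}
Every infinite compact group $G$ has a dense subspace homeomorphic to $\ZZ^{w(G)}$.
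\end{thm}

\begin{proof}
Let $G_0$ be the identity component of $G$. Take $L=A\times\prod_{j\in J}S_j$ and $q\colon L\to G_0$ as in Fact \ref{facts}(3). The projection $N$ of $\ker q$ to $A$ is profinite. Let $\rho\colon A\to\TT^E$ be given by Lemma \ref{abelian} for this $N$.

For $j\in J$, let $Z_j$ be the centre of $S_j$. The quotient map $\rho_j\colon S_j\to S_j/Z_j$ is a finite covering. Choose a maximal disjoint family of nonempty open sets over each of which $\rho_j$ has a section. Its union $U_j$ is open and dense in $S_j/Z_j$, and $\rho_j$ has a section over $U_j$. Consequently the surjective homomorphism
\[
\theta=\rho\times\prod_{j\in J}\rho_j\colon\ L\longrightarrow L'=\TT^E\times\prod_{j\in J}S_j/Z_j
\]
has a section $s$ over the dense set
\[
B=(\TT\setminus\{1/2\})^E\times\prod_{j\in J}U_j .
\]

Since $\ker q$ is central, it lies in $N\times\prod_jZ_j$, and hence in the profinite group $\ker\theta=\ker\rho\times\prod_jZ_j$. Therefore $\theta=\pi\circ q$ for a continuous surjective homomorphism $\pi\colon G_0\to L'$, whose kernel $P=q[\ker\theta]$ is profinite. By compactness, $\pi$ identifies $L'$ with $G_0/P$. The map $q\circ s$ is a section of $\pi$ over $B$. By Lemma \ref{product}, $G_0$ has a dense subspace homeomorphic to $B\times P$.

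The group $G/G_0$ is compact and zero-dimensional, so Lemmas \ref{section} and \ref{product} show that $G$ is homeomorphic to $(G/G_0)\times G_0$. Thus $G$ has a dense subspace homeomorphic to $B\times P\times(G/G_0)$. By Fact \ref{facts}(2), the profinite group $P\times(G/G_0)$ is either finite or homeomorphic to a power of the Cantor set. So this dense subspace has the form $F\times\prod_{i\in I}P_i$, where $F$ is finite and nonempty and each $P_i$ is a nonempty Polish space without isolated points. Moreover $I\neq\emptyset$, because $G$ is infinite.

Apply Lemma \ref{polish} to each $P_i$. We obtain a dense subspace of $G$ homeomorphic to $F\times\ZZ^\tau$, and so to $\ZZ^\tau$, where $\tau=|I|\cdot\omega$. Finally, in a regular space the character at a point does not change on passing to a dense subspace containing that point. Hence $G$ has character $\tau$, and for an infinite compact group this equals the weight.
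\end{proof}

\section{Some applications and an extension}

The first corollary answers Question 2 of \cite{LRS} in its strongest form, and so also for sequential and for countably tight subspaces.

\begin{cor}\label{answer}
Every compact group has a dense \FU{} subspace. It can be chosen to be $\sigma$-compact, and it can also be chosen to be a Baire space.
\end{cor}

\begin{proof}
Finite groups are trivial, so by Theorem \ref{main} it is enough to find such subspaces in $\ZZ^\tau$. The points of countable support form a dense subspace, which is \FU{} by Fact \ref{facts}(1). It is a Baire space, because in it every decreasing sequence of nonempty sets defined by fixing finitely many coordinates has nonempty intersection. The points of finite support form a smaller dense subspace, which is $\sigma$-compact.
\end{proof}

A topological group $G$ is \emph{feathered}, or \emph{almost metrizable}, if it has a compact subgroup $K$ such that $G/K$ is metrizable. All \v Cech-complete groups, and in particular all locally compact groups, are feathered \cite[Section 4.3]{AT}.

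\begin{cor}\label{feathered}
Every feathered group has a dense subspace homeomorphic to $M\times\ZZ^\tau$, where $M$ is metrizable and $\tau\geq0$ is a cardinal. In particular, it has a dense \FU{} subspace.
\end{cor}

\begin{proof}
Let $K$ be a compact subgroup of $G$ with $G/K$ metrizable, and fix a metric on $G/K$. For $n\geq1$ choose a maximal $1/n$-separated set $B_n\subseteq G/K$. Then $B=\bigcup_nB_n$ is dense and each $B_n$ is closed and discrete, so $\dim B=0$ by the countable sum theorem. Since $B$ is paracompact, each of its open covers has a disjoint open refinement (see \cite[Section 7.2]{Eng} for both facts). By Lemmas \ref{section} and \ref{product}, $G$ has a dense copy of $B\times K$. If $K$ is finite, take $M=B\times K$ and $\tau=0$. Otherwise take $M=B$ and apply Theorem \ref{main} to $K$. The last assertion follows from Fact \ref{facts}(1).
\end{proof}

In the absence of a group structure, the sections can be chosen one coordinate at a time. By Haydon's theorem \cite{Haydon}, the \emph{Dugundji} compacta are the limits of continuous well-ordered inverse systems of compacta that start from a point and whose successive bonding maps are open surjections with metrizable kernels. In coordinates, with $Q$ the Hilbert cube, this says:
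\begin{itemize}
\item[$(*)$] $X$ embeds in $Q^\lambda$, for some ordinal $\lambda$, in such a way that, if $X_\alpha$ is the projection of $X$ to $Q^\alpha$, then the projection $X_{\alpha+1}\to X_\alpha$ is open for every $\alpha<\lambda$.
\end{itemize}
We shall use Michael's zero-dimensional selection theorem \cite{Michael}: a lower semicontinuous map from a paracompact space of covering dimension zero to the nonempty closed subsets of a complete metric space has a continuous selection.

\begin{thm}\label{dugundji}
Every Dugundji compactum has a dense $\sigma$-compact \FU{} subspace.
\end{thm}

\begin{proof}
Represent $X=X_\lambda$ as in $(*)$. For $\alpha\leq\lambda$, let $\sigma_\alpha$ be the set of finitely supported functions $\alpha\to\omega$, with the topology of pointwise convergence. It is dense in a product of countable spaces, so it has countable cellularity. It is the union over $k<\omega$ of the compact sets of functions that are bounded by $k$ and have at most $k$ nonzero values. These sets are scattered, since in any nonempty subset a function with the largest number of nonzero values is isolated. Continuous images of compact scattered spaces are scattered, hence zero-dimensional \cite[Section 8.5]{Sem}. By the countable sum theorem, every continuous image of $\sigma_\alpha$ is therefore a $\sigma$-compact space of covering dimension zero and countable cellularity.

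By recursion we define continuous maps $f_\alpha\colon\sigma_\alpha\to X_\alpha$ with dense images $D_\alpha$, such that $f_\alpha(u)|\beta=f_\beta(u|\beta)$ for $\beta<\alpha$. For $\alpha=0$ both spaces are singletons. At a limit $\alpha$ the compatibility condition defines a continuous map $f_\alpha$. Its values lie in $X_\alpha$ because $X_\alpha$ is closed. Its image is dense because it projects onto $D_\beta$ for each $\beta<\alpha$.

Suppose that $f_\alpha$ is defined and $\alpha<\lambda$. For $x\in D_\alpha$ put
\[
\Phi(x)=\{t\in Q:(x,t)\in X_{\alpha+1}\}.
\]
By $(*)$ the map $\Phi$ is lower semicontinuous, so it has a continuous selection $s_{\alpha,0}$. Let $\{W_k:k<\omega\}$ be a base of $Q$, and let $O_k$ be the open set of those $x\in D_\alpha$ for which $\Phi(x)$ meets $W_k$. Choose a maximal disjoint family $\mathcal C_k$ of nonempty clopen subsets of $D_\alpha$ contained in $O_k$. It is countable, and its union is dense in $O_k$. For each $C\in\mathcal C_k$, take a continuous selection on $C$ of the lower semicontinuous map $x\mapsto\overline{\Phi(x)\cap W_k}$, and extend it by $s_{\alpha,0}$ outside $C$. List all these selections of $\Phi$ as $s_{\alpha,n}$, $n\geq1$, with repetitions allowed. Define
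\[
f_{\alpha+1}(u)=\bigl(x,\ s_{\alpha,u(\alpha)}(x)\bigr),\qquad\text{where }x=f_\alpha(u|\alpha).
\]
This map is continuous, and $D_{\alpha+1}$ is the union of the graphs of the $s_{\alpha,n}$.

To check density, let $U\subseteq X_\alpha$ and $W\subseteq Q$ be open sets such that $U\times W$ meets $X_{\alpha+1}$. Choose $k$ so that $\overline{W_k}\subseteq W$ and $U\times W_k$ meets $X_{\alpha+1}$. The projection of $(U\times W_k)\cap X_{\alpha+1}$ is open in $X_\alpha$, so it meets $D_\alpha$. Thus $U$ meets $O_k$, and hence some $C\in\mathcal C_k$. The graph of the selection attached to $k$ and $C$ meets $U\times W$. This finishes the recursion.

The set $D=D_\lambda$ is dense and $\sigma$-compact. For $y\in D$, the set
\[
\operatorname{supp}y=\{\beta<\lambda:y(\beta)\neq s_{\beta,0}(y|\beta)\}
\]
is finite. We now adapt the usual argument for $\Sigma$-products. Let $x\in D$ lie in the closure of $M\subseteq D$, and put $S_0=\operatorname{supp}x$. Given a countable set $S_n$, the space $Q^{S_n}$ is metrizable, so there is a countable $M_n\subseteq M$ such that $x|S_n$ is in the closure of $\{y|S_n:y\in M_n\}$. Let $S_{n+1}$ be the union of $S_n$ and the supports of the points of $M_n$.

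Put $S=\bigcup_nS_n$. Then $x|S$ is in the closure of $\{y|S:y\in\bigcup_nM_n\}$ in the metrizable space $Q^S$. Choose $y_k\in\bigcup_nM_n$ with $y_k|S\to x|S$. We show by induction on $\beta<\lambda$ that $y_k(\beta)\to x(\beta)$. For $\beta\in S$ this is given. If $\beta\notin S$, then $\beta$ is outside the supports of $x$ and of all $y_k$. The inductive hypothesis says that $y_k|\beta\to x|\beta$ in $D_\beta$, and so
\[
y_k(\beta)=s_{\beta,0}(y_k|\beta)\longrightarrow s_{\beta,0}(x|\beta)=x(\beta).
\]
Hence $y_k\to x$.
\end{proof}

Uspenskij \cite{Usp} proved that coset spaces of compact groups, as well as compact retracts of topological groups, are Dugundji. This gives the next corollary. It includes a second proof of the positive answer, though not of Theorem \ref{main}.

\begin{cor}
If $X$ is the quotient of a compact group by a closed subgroup, or a compact retract of a topological group, then $X$ has a dense \FU{} subspace.
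\end{cor}

\section{Independent sets and discontinuous characters}

We turn to Question 1 of \cite{LRS}. Countable tightness will be used through the following standard observation.

\begin{lem}\label{tight}
If $D$ has countable tightness, then a map $\varphi\colon D\to Y$ that is continuous on every countable subspace of $D$ is continuous.
\end{lem}

\begin{proof}
If $x\in\overline M$, then $x\in\overline{M_0}$ for a countable $M_0\subseteq M$. Continuity on $M_0\cup\{x\}$ gives $\varphi(x)\in\overline{\varphi[M]}$.
\end{proof}

\begin{defn}\label{group}
Let $\tau=\cc^+$, so that $\tau^\omega=\tau$. Let $C=\{0,1\}^\tau$, and let $\Sigma$ be the set of points of $C$ with countable support. Note that $|\Sigma|=\tau$. For a countable $S\subseteq\tau$, let $\Gamma_S$ be the group of all functions $f\colon C\to\ZZ_2$, continuous or not, such that $f(z)$ depends only on $z|S$. Let $\Gamma$ be the union of the groups $\Gamma_S$, with the topology of pointwise convergence on $\Sigma$.

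A set $A\subseteq\Gamma$ is \emph{$C$-independent} if for every map $u\colon A\to\ZZ_2$ there is $z\in C$ with $f(z)=u(f)$ for all $f\in A$.
\end{defn}

Each $f\in\Gamma$ is determined by $f|\Sigma$, so $\Gamma$ is a topological subgroup of $\ZZ_2^\Sigma$. The last part of the next proof follows Sakai's argument for function spaces \cite{Sakai}.

\begin{lem}\label{kappa}
The group $\Gamma$ is dense in $\ZZ_2^\Sigma$, $\omega$-bounded and $\varkappa$-\FU.
\end{lem}

\begin{proof}
If $F\subseteq\Sigma$ is countable, there is a countable $S$ such that $x\mapsto x|S$ is injective on $F$. Then every map $F\to\ZZ_2$ extends to a member of $\Gamma_S$. So $\Gamma$ is dense. Each $\Gamma_S$ is compact, being a continuous image of the compact group of all maps $\{0,1\}^S\to\ZZ_2$. Every countable subset of $\Gamma$ lies in some $\Gamma_S$, so $\Gamma$ is $\omega$-bounded.

For the last property it suffices, by homogeneity, to consider an open set $U$ with $0\in\overline U$. Starting from $F_0=\emptyset$, choose for $n\geq1$ a function $f_n\in U$ that vanishes on $F_{n-1}$, and then a finite set $F_n$ with $F_{n-1}\subseteq F_n\subseteq\Sigma$ and
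\[
\{g\in\Gamma:g|F_n=f_n|F_n\}\subseteq U.
\]
The sets $E_n=\{x\in F_n:f_n(x)=1\}$ are pairwise disjoint. Take a countable $S$ such that $x\mapsto x|S$ is injective on $\bigcup_nF_n$. Let $g_n\in\Gamma_S$ be the characteristic function of
\[
\{z\in C:z|S=x|S\text{ for some }x\in E_n\}.
\]
Then $g_n|F_n=f_n|F_n$, so $g_n\in U$. The displayed sets are pairwise disjoint, so $g_n\to0$.
\end{proof}

\begin{lem}\label{independent}
Every dense subset $D$ of $\Gamma$ contains a $C$-independent set of cardinality $\tau$.
\end{lem}

\begin{proof}
For $J\subseteq\tau$, let $1_J\in C$ be the characteristic function of $J$. By density, for each $\alpha<\tau$ there is $f_\alpha\in D$ with $f_\alpha(1_\emptyset)=0$ and $f_\alpha(1_{\{\alpha\}})=1$. Choose a countable set $S_\alpha$ with $\alpha\in S_\alpha$ and $f_\alpha\in\Gamma_{S_\alpha}$. The $\Delta$-system lemma for $\cc^+$ countable sets \cite[Chapter II, Theorem 1.6]{Kunen} gives a set $I\subseteq\tau$ of size $\tau$ and a countable set $R$ such that $S_\alpha\cap S_\beta=R$ for distinct $\alpha,\beta\in I$. Removing $R$ from $I$, we may assume that $S_\alpha\cap I=\{\alpha\}$ for all $\alpha\in I$.

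Let $J\subseteq I$ and $\alpha\in I$. On $S_\alpha$, the point $1_J$ agrees with $1_{\{\alpha\}}$ if $\alpha\in J$, and with $1_\emptyset$ otherwise. Hence $f_\alpha(1_J)=1$ exactly when $\alpha\in J$. So the functions $f_\alpha$, $\alpha\in I$, are distinct and form a $C$-independent set.
\end{proof}

We can now answer Question 1 of \cite{LRS}. The example also shows that compactness cannot be weakened to $\omega$-boundedness in Corollary \ref{answer}.

\begin{thm}\label{counter}
The $\omega$-bounded $\varkappa$-\FU{} Boolean group $\Gamma$ has no dense subspace of countable tightness.
\end{thm}

\begin{proof}
Suppose that $D$ is such a subspace. Every $z\in C$ defines a homomorphism $e_z\colon\Gamma\to\ZZ_2$ by $e_z(f)=f(z)$, and $e_z$ is continuous when $z\in\Sigma$. Given any $z\in C$ and a countable $S$, there is $x\in\Sigma$ with $x|S=z|S$, and then $e_z=e_x$ on $\Gamma_S$. So $e_z$ is continuous on every countable subset of $\Gamma$. By Lemma \ref{tight}, $e_z|D$ is continuous for all $z\in C$. By Lemma \ref{independent}, there are $2^\tau$ distinct functions $e_z|D$. Hence $D$ has at least $2^\tau$ clopen subsets.

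On the other hand, $D$ is dense in $\ZZ_2^\Sigma$. It therefore has countable cellularity and a base of size at most $\tau$. Each clopen subset of $D$ is the closure of the union of a maximal disjoint family of basic sets contained in it, and such a family is countable. So $D$ has at most $\tau^\omega=\tau$ clopen subsets, a contradiction.
\end{proof}

The subspaces found in Corollary \ref{answer} are homeomorphic to topological groups. One may therefore hope to find a dense \FU{} subgroup in every compact group. The next theorem rules this out, even for countable tightness: take $|I|=\cc^+$ and $\lambda=\omega$.

\begin{thm}\label{subgroup}
For every infinite set $I$ there is a profinite group $G$ of weight $|I|$, nilpotent of class two, with the following property. If $H$ is a dense subgroup of $G$ and $\lambda$ is an infinite cardinal with $2^\lambda<|I|$, then $t(H)>\lambda$.
\end{thm}

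\begin{proof}
Let $V=\ZZ_2^I$, and let $M=\ZZ_2^{I\times I}$ be the additive group of $I\times I$ matrices. For $x,y\in V$ put $(x\otimes y)(i,j)=x(i)y(j)$. This map is continuous and bilinear, so the product
\[
(x,y,m)(x',y',m')=(x+x',\ y+y',\ m+m'+x\otimes y')
\]
makes $\widetilde G=V\times V\times M$ a profinite group. We identify $M$ with the central subgroup $\{0\}\times\{0\}\times M$. The commutator of the two elements above is $x\otimes y'+x'\otimes y\in M$. In particular, every matrix with exactly one nonzero entry is a commutator. Let $\iota\in M$ be the identity matrix, and let $q\colon\widetilde G\to G=\widetilde G/\{0,\iota\}$ be the quotient map. The group $G$ is profinite and nilpotent of class two. It has weight $|I|$, since it maps onto $V\times V$.

Let $H$ be a dense subgroup of $G$. Then $q^{-1}[H]$ is dense in $\widetilde G$. Let $L\subseteq M$ be its commutator subgroup. The closure of $L$ is a subgroup containing all commutators of $\widetilde G$, so $L$ is dense in $M$. Every member of $L$ is a finite sum of matrices $x\otimes y$, and so has only finitely many distinct columns. Fix $k\in I$ and put
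\[
A=\{m\in L:m(k,k)=1\}.
\]
Then $\iota\in\overline A$. Hence the identity of $G$ is in the closure of $q[A]\subseteq H$.

Let $B\subseteq A$ have size at most $\lambda$. The map that sends $j\in I$ to the family of the $j$-th columns of the matrices in $B$ takes at most $2^\lambda$ values. So there are $i\neq j$ such that the $i$-th and $j$-th columns of each $m\in B$ coincide. In particular $m(i,i)=m(i,j)$ for $m\in B$. The continuous homomorphism
\[
\varphi\colon M\to\ZZ_2,\qquad\varphi(m)=m(k,k)+m(i,i)+m(i,j),
\]
is equal to $1$ on $B$, and $\varphi(\iota)=0$. It therefore induces a continuous homomorphism on the closed subgroup $q[M]$ of $G$ that is equal to $1$ on $q[B]$. Thus the identity is not in the closure of $q[B]$, and $t(H)>\lambda$.
\end{proof}

\begin{rem}
The inequality $2^\lambda<|I|$ cannot be relaxed. It is well known that a compact group of weight at most $2^\lambda$ has a dense subset of size at most $\lambda$; this also follows from Theorem \ref{main} and the Hewitt--Marczewski--Pondiczery theorem. Such a subset generates a dense subgroup of tightness at most $\lambda$. So $\cc^+$ is the least weight of a compact group with no dense countably tight subgroup.
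\end{rem}

For dense subgroups of compact \emph{abelian} groups we have counterexamples only under additional hypotheses. The hypothesis in (1) below is consistent with ZFC by a theorem of Hru\v s\'ak and Ramos-Garc\'ia \cite{HRG}.

\begin{prop}\label{abeliancase}
\begin{enumerate}
\item If every separable \FU{} group is metrizable, then some compact connected abelian group of weight $\cc$ has no dense \FU{} subgroup.
\item If there is a measurable cardinal, then some profinite abelian group has no dense subgroup of countable tightness.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a prime $p$.

(1) Let $K$ be the dual of the group $J_p$ of $p$-adic integers, taken with the discrete topology. Then $K$ is connected and has weight $\cc$. The subgroup $K_n=\{t\in K:p^nt=0\}$ is the annihilator of $p^nJ_p$, so it is finite. The union of the $K_n$ is dense, because $\bigcap_np^nJ_p=\{0\}$.

Suppose that $H$ is a dense \FU{} subgroup of $K$. Given $t\in K_n$, choose a closed neighbourhood $W$ of $t$ with $W\cap K_n=\{t\}$. Then $0$ is in the closure of $p^n(H\cap W)\subseteq H$. So there is a countable $B\subseteq H\cap W$ with $0\in\overline{p^nB}=p^n\overline B$, the closures being taken in $K$. Thus $\overline B\subseteq W$ meets $K_n$, that is, $t\in\overline B$. As there are only countably many such $t$, the group $H$ is separable. By hypothesis $H$ is metrizable, and then so is $K$, which is false.

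(2) Let $\mathcal U$ be a $\mu$-complete free ultrafilter on a measurable cardinal $\mu$. For an abelian group $A$, put $p^0A=A$ and $p^{\beta+1}A=p(p^\beta A)$, and take intersections at limit ordinals. There is an abelian $p$-group $A$ with $p^\mu A\neq\{0\}=p^{\mu+1}A$, namely the generalized Pr\"ufer group of length $\mu+1$ \cite[Section 83]{Fuchs}. Suppose that the profinite group $\widehat A$ has a dense subgroup $H$ of countable tightness.

Let $(a_\xi)_{\xi<\mu}$ be any family in $A$. For $h\in H$, the values $h(a_\xi)$ lie in the countable torsion subgroup of $\TT$, so one value $\varphi(h)$ is taken on a set of indices belonging to $\mathcal U$. The map $\varphi\colon H\to\TT$ is a homomorphism, and on each countable set it agrees with evaluation at some $a_\xi$. By Lemma \ref{tight} it is continuous. It extends to $\widehat A$, so it is evaluation at a unique element of $A$, which we call $\lim a_\xi$.

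This limit is additive, fixes constant families, and is not affected by changes outside a member of $\mathcal U$. Induction on $\beta$ shows that if $a_\xi\in p^\beta A$ for all $\xi$, then $\lim a_\xi\in p^\beta A$: at a successor step write $a_\xi=pb_\xi$ and use additivity, and at a limit step intersect.

Now take $0\neq z\in p^\mu A$. For each $\xi<\mu$ choose $a_\xi\in p^\xi A$ with $pa_\xi=z$, and let $a=\lim a_\xi$. All final segments of $\mu$ belong to $\mathcal U$, so $a\in p^\beta A$ for every $\beta<\mu$. Hence $a\in p^\mu A$ and $z=pa\in p^{\mu+1}A=\{0\}$, a contradiction.
\end{proof}

We do not know whether the extra hypotheses in Proposition \ref{abeliancase} are needed, nor whether Theorem \ref{dugundji} extends to all continuous images of Cantor cubes.

\begin{prob}
Is there, in ZFC, a compact abelian group with no dense subgroup of countable tightness?
\end{prob}

\begin{prob}
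Does every dyadic compactum have a dense subspace of countable tightness?
\end{prob}

\end{document}
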